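\documentclass[11pt,letterpaper]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Text Extraction from String Attractors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Let $T$ be a string of length $n$ over an alphabet of size $\sigma$, with a string attractor of size $\gamma$. Prezza proved that, for every $\tau\geq 2$, one can store $T$ in $\bigO(\gamma\tau\log_\tau(n/\gamma))$ words of $w$ bits and extract any $\ell$ consecutive characters in $\bigO(\log_\tau(n/\gamma)+\ell\log(\sigma)/w)$ time. We give a simpler proof of this theorem, for all values of the parameters. We first reduce the attractor to one property: for every $m$, all substrings of length $m$ occur in $\gamma$ strings of length at most $2m$. We then encode each such family against the next by plain arrays, and answer a query by cutting it into pieces of fixed lengths, at one array lookup per piece. To conclude, we show that the same argument works with the substring complexity $\delta$ in place of $\gamma$, and that the same families yield a grammar of size $\bigO(\gamma\log^2(n/\gamma))$ without any rebalancing.
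\end{abstract}

\section{Introduction}

Repetitive texts, such as collections of genomes or of versioned documents, are usually kept compressed, and almost any computation on them needs to read selected portions without decoding the rest. For a long time this problem was solved separately for Lempel-Ziv parses, for grammars, and for the run-length Burrows-Wheeler transform. Prezza~\cite{Pre17} (see also Kempa and Prezza~\cite{KP18}) observed that each of these representations gives a \emph{string attractor} of proportional size, that is, a set of positions meeting some occurrence of every substring. His main result~\cite[Thm.~8]{Pre17} is that an attractor alone suffices for fast extraction, so that one data structure serves all of these compressors.

That structure, the A-DAG, extends one of Gagie, Navarro, and Prezza~\cite{GNP20} and is a relative of block graphs~\cite{GGHP11} and block trees~\cite{BGG15}. In all of them, blocks of geometrically decreasing lengths are replaced by pointers to other occurrences. Single characters are easy to follow along these pointers. Substrings are harder, because a pointer can move a substring across a block boundary, and repeated splitting could leave many tiny fragments. Much of the known proofs is concerned with laying out the blocks and with deciding when and where a query is split.

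How much of this is necessary? In this paper we show that two changes remove nearly all of it. First, we forget where things are in the text. A level of our structure is just a set of strings, and each string is an array of pointers into the strings of the next level. The text itself is one more such string, and the attractor is used only to bound the size of the sets. Second, we cut the query without looking at the data structure: at each level it is divided into pieces of one fixed length, counted from its own first character. Each piece costs one lookup, and the number of pieces is known in advance.

The complete proof consists of Lemmas~\ref{lem:cover} and~\ref{lem:table} and the proof of Theorem~\ref{thm:main}, and it uses no outside result. The bounds are Prezza's, and the individual ingredients have precedents, which we credit in Sections~\ref{sec:covers} and~\ref{sec:extraction}. Our contribution is the shorter argument. Section~\ref{sec:general} states two by-products, which the main theorem does not need and whose proofs are in Appendix~\ref{sec:app}.

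\section{Preliminaries}

Throughout, $T$ is a string of length $n$ over $[1..\sigma]$, with $\sigma\geq 2$. Positions start at $0$. We write $S[i..j)$ for $S[i]\cdots S[j-1]$, \emph{ignoring positions that fall outside $S$}. A string $X$ \emph{occurs at offset $x$} in $S$ if $0\leq x\leq |S|-|X|$ and $S[x..x+|X|)=X$. A \emph{string attractor}~\cite{Pre17} of $T$ is a set $\Gamma$ of positions such that each nonempty substring of $T$ has an occurrence containing a position of $\Gamma$.

We work in the word RAM with words of $w\geq\max\{\log n,\log\sigma\}$ bits and the usual arithmetic. One word holds
\[
a=\lfloor w/\lceil\log\sigma\rceil\rfloor
\]
characters, so $1/a\in\bigO(\log(\sigma)/w)$. A string is \emph{packed} if it is written with $a$ characters per word; extracted substrings are returned in this form. As usual, $\log x$ stands for $\max\{1,\log_2x\}$, we put $\log_\tau x=\log x/\log\tau$, and time bounds include an additive constant.

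\section{Covers}\label{sec:covers}

We need only the following consequence of having a small attractor.

\begin{definition}
For an integer $m\geq1$, an \emph{$m$-cover} of $T$ is a set of nonempty substrings of $T$, each of length at most $2m$, such that every substring of $T$ of length at most $m$ occurs in one of them.
\end{definition}

\begin{lemma}\label{lem:cover}
If $T$ has an attractor $\Gamma$ of size $\gamma$ then, for every $m\geq 1$, it has an $m$-cover with at most $\gamma$ members.
\end{lemma}
\begin{proof}
Take the strings $T[p-m..p+m)$ for $p\in\Gamma$. An occurrence of length at most $m$ that contains $p$ lies inside $T[p-m..p+m)$. \qed
\end{proof}

Prezza uses these windows to count distinct substrings~\cite[Lem.~1]{Pre17}. Around Lempel-Ziv phrase boundaries, they are known as the \emph{kernel} of the text~\cite{GGHP11,GP14}.

A cover contains every short substring, but does not say where. One stored location for every $b$ positions is enough to find out.

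\begin{lemma}\label{lem:table}
Let $b\geq1$, let $\C$ be a $2b$-cover of $T$, and let $R$ be a substring of $T$. There is a table of $\lceil |R|/b\rceil$ entries from which, given a position $x$ of $R$, we can find in constant time a member of $\C$ and an offset at which $R[x..x+b)$ occurs in it.
\end{lemma}
\begin{proof}
For $0\leq j<|R|/b$, the string $R[jb..jb+2b)$ is a substring of $T$ of length at most $2b$, so it occurs at some offset $y$ in some $R'\in\C$. Entry $j$ consists of a pointer to $R'$ and the number $y$. Given $x$, read entry $j=\lfloor x/b\rfloor$. The string $R[x..x+b)$ occurs at offset $x\bmod b$ in $R[jb..jb+2b)$, hence at offset $y+(x\bmod b)$ in $R'$. \qed
\end{proof}

\begin{example}
The string $T=\texttt{CDABCCDABCCA}$ of~\cite{Pre17} has the attractor $\{3,6,10,11\}$, which gives the $4$-cover $\{\texttt{CDABCCD},\texttt{ABCCDABC},\texttt{DABCCA},\texttt{ABCCA}\}$. Let $R=T$ and $b=2$. Entry $3$ of the table may record that $T[6..10)=\texttt{DABC}$ occurs at offset $1$ in \texttt{CDABCCD}. A lookup for $x=7$ then finds $T[7..9)=\texttt{AB}$ at offset $1+(7\bmod 2)=2$ in that string.
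\end{example}

\section{Applications: text extraction by table lookups}\label{sec:extraction}

Table~\ref{table:known} lists the closest earlier structures. The block graph~\cite{GGHP11} is where overlapping blocks with pointer-and-offset references, and an analysis by a geometric sum, come from; we use both. It distinguishes internal nodes from leaves, and splits a query adaptively into two or three parts whose lengths must then be bounded from below. Block trees~\cite{BGG15,KNP23} and $\Gamma$-trees~\cite{NP19} avoid overlaps, at the price of marked and unmarked blocks, and their extraction procedures pay the full height for each word or character of the output. (It is remarked in~\cite{NP19} that this can be improved.) Duyster and Kociumaka~\cite{DK26} obtain additive extraction time, together with efficient construction and lower bounds, from a considerably longer development on run-length grammars.

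The A-DAG~\cite{Pre17,GNP20} is the most direct route we know to the theorem below, and we take from it the geometric scales and the use of occurrences that cross the attractor. Around each attractor position it lays out $2\tau$ blocks, their $4\tau$ halves, and $4\tau-1$ further shifted halves. Its first level has a different shape and its own splitting rule. Below that level it avoids splitting by working on chunks of $w\log_\tau(n/\gamma)/\log\sigma$ characters, a length that has to be balanced against both the height and the size of the last level. It is presented under divisibility assumptions on $n$, $\gamma$, and $\tau$. The proof below needs none of these devices.

\begin{table}
\begin{center}
\begin{tabular}{l|c|c}
Structure & Space & Extraction time\\
\hline
Block graph~\cite{GGHP11} & $\bigO(z\log n)$ & $\bigO(\log n+\ell)$\\
Block tree~\cite{BGG15} & $\bigO(z\tau\log_\tau(n/z))$ & $\bigO((1+\ell/\log_\sigma n)\log_\tau(n/z))$\\
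$\Gamma$-tree~\cite{NP19} & $\bigO(\gamma\log(n/\gamma))$ & $\bigO(\ell\log(n/\gamma))$\\
\hline
A-DAG~\cite{Pre17}, and Theorem~\ref{thm:main} & $\bigO(\gamma\tau\log_\tau(n/\gamma))$ & $\bigO(\log_\tau(n/\gamma)+\ell\log(\sigma)/w)$\\
\end{tabular}
\end{center}
\caption{Pointer-based structures for extracting $\ell$ characters. Here $z$ is the number of Lempel-Ziv phrases, and space is in words.}\label{table:known}
\end{table}

\begin{theorem}[{Prezza~\cite[Thm.~8]{Pre17}}]\label{thm:main}
Suppose that $T$ has a string attractor of size $\gamma$, and let $\tau\geq2$ be an integer. Then $T$ can be stored in $\bigO(\gamma\tau\log_\tau(n/\gamma))$ words so that any substring of length $\ell$ can be extracted in $\bigO(\log_\tau(n/\gamma)+\ell\log(\sigma)/w)$ time.
\end{theorem}
\begin{proof}
Let $b_k=a\tau^k$, and let $h$ be the least positive integer with $\gamma b_h\geq n$. Let $\C_h=\{T\}$ and, for $0\leq k<h$, let $\C_k$ be a $2b_k$-cover with at most $\gamma$ members (Lemma~\ref{lem:cover}). We store the members of $\C_0$ in packed form. For $0\leq k<h$, we store each member of $\C_{k+1}$ as its table from Lemma~\ref{lem:table}, with $b=b_k$ and $\C=\C_k$.

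\smallskip\noindent\emph{Space.}
A member of $\C_0$ has length at most $4a$ and takes at most $4$ words. For $0<k<h$, a member of $\C_k$ has length at most $4\tau b_{k-1}$, so its table has at most $4\tau$ entries. The text has length at most $\gamma\tau b_{h-1}$, so its table has at most $\gamma\tau$ entries. The total is $\bigO(\gamma\tau h)$ words.

\smallskip\noindent\emph{Extraction.}
Let $Q$ be the requested substring. For $0\leq k<h$, cut $Q$ from the left into \emph{$k$-pieces} of length $b_k$, the last one possibly shorter, and let $Q$ be its own only $h$-piece. Since $b_k$ divides $b_{k+1}$, each $(k+1)$-piece is a concatenation of $k$-pieces. For $k=h,\dots,0$ in turn, we locate every $k$-piece in a member of $\C_k$. For $k=h$ the location is the query itself. If a $(k+1)$-piece occurs at offset $x$ in $R\in\C_{k+1}$, then its $k$-pieces start at offsets $x,x+b_k,x+2b_k,\dots$ of $R$ and have length at most $b_k$, so one lookup in the table of $R$ locates each of them in $\C_k$. Finally, each $0$-piece is read in constant time from a packed member of $\C_0$, and is one word of the output. The time is proportional to the number of lookups, which is
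\[
\sum_{k=0}^{h-1}\left\lceil\frac{\ell}{a\tau^k}\right\rceil\;\leq\;h+\frac{2\ell}{a}.
\]
Since $h\leq\lceil\log_\tau(n/\gamma)\rceil$, both bounds follow.\footnote{The ceiling matters only if $\tau>n/\gamma$. Then $h=1$, and the structure is one table of at most $n$ entries plus at most $4\gamma$ words. This is within the stated bound: $\tau/\log\tau\geq\rho/(2\log\rho)$ for $1\leq\rho\leq\tau$, and $\rho=n/\gamma$ gives $\gamma\tau\log_\tau(n/\gamma)\geq n/2$. Note also that $b_k\leq\max\{a,n\}$ for all $k<h$, by the minimality of $h$, so every number we handle fits in $\bigO(1)$ words.} \qed
\end{proof}

Written depth-first, the whole query algorithm is the following procedure, called as \textsc{Extract}$(h,T,i,\ell)$ to obtain $T[i..i+\ell)$.

\begin{quote}
\begin{tabbing}
\quad\=\quad\=\kill
\textsc{Extract}$(k,R,x,\ell)$:\\
\>\textbf{if} $k=0$ \textbf{then} output the word $R[x..x+\ell)$ and return\\
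\>$b\gets b_{k-1}$\\
\>\textbf{for} $t=x,\ x+b,\ x+2b,\dots$ \textbf{while} $t<x+\ell$:\\
\>\>$(R',y)\gets$ entry $\lfloor t/b\rfloor$ of the table of $R$\\
\>\>\textsc{Extract}$(k-1,\ R',\ y+(t\bmod b),\ \min\{b,\,x+\ell-t\})$
\end{tabbing}
\end{quote}

\section{Generalizations to substring complexity and grammars}\label{sec:general}

The attractor entered the proof only through Lemma~\ref{lem:cover}, so any other source of small covers will do. Let $d_m$ be the number of distinct length-$m$ substrings of $T$, and let $\delta=\max_m d_m/m$ be the \emph{substring complexity} of $T$. It satisfies $1\leq\delta\leq\gamma$, and can be asymptotically smaller than the size of every attractor~\cite{KNP23}. The next lemma is a pigeonhole version of the counting of leftmost occurrences used for block trees in~\cite{KNP23}.

\begin{lemma}\label{lem:delta}
For every $m\geq1$, the string $T$ has an $m$-cover with at most $2\delta+2$ members.
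\end{lemma}

\begin{corollary}\label{cor:delta}
Let $\tau\geq2$ be an integer and $H=\lceil\log_\tau(n/(\delta a))\rceil$. Then $T$ can be stored in $\bigO(\delta\tau H)$ words so that any substring of length $\ell$ can be extracted in $\bigO(H+\ell\log(\sigma)/w)$ time.
\end{corollary}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with Lemma~\ref{lem:delta} in place of Lemma~\ref{lem:cover} and $\lfloor2\delta\rfloor+2$ in place of $\gamma$. It gives $\bigO(\delta\tau h)$ words and $\bigO(h+\ell/a)$ time, with $h\leq H$. \qed
\end{proof}

For $w\in\Theta(\log n)$, these are the space and access time of the block trees of~\cite{KNP23}. See~\cite{DK26} for another route to this trade-off, and for its optimality in a wide range of parameters.

Covers also shorten the reduction from attractors to grammars. A \emph{straight-line program} (SLP) is an acyclic grammar with one rule $X\to AB$ for each nonterminal $X$, and its size is the number of rules. The proof in~\cite{Pre17} builds a bidirectional parse and then maintains a parsing into groups of two or three symbols while phrases are copied and merged. Another proof~\cite{KNP23} goes through the Lempel-Ziv parse and a grammar approximation theorem such as Rytter's~\cite{Ryt03}. With covers, the grammar is shallow of its own accord.

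\begin{theorem}[{Prezza~\cite[Thm.~7]{Pre17}}]\label{thm:slp}
If $T$ has a string attractor of size $\gamma$, then it is generated by an SLP of size $\bigO(\gamma\log^2(n/\gamma))$.
\end{theorem}

\section{Conclusions}

We proved Prezza's extraction theorem from two observations: an attractor gives a small cover at every scale, and a sparse table locates the short substrings of any part of the text in such a cover. Because the pieces of a query are fixed in advance, the running time is a single geometric sum. The same covers give the bound in terms of $\delta$ and the grammar bound.

Like the original theorem, ours bounds the space and the query time but not the construction time. It would be interesting to know whether the tables can be built in compressed space by an equally short argument, and whether covers also simplify compressed indexes for pattern matching.

\appendix

\section{Appendix}\label{sec:app}

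\subsection{Proof of Lemma~\ref{lem:delta}}

If $n<2m$, take $\{T\}$. Otherwise, classify the $d_{2m}\leq2m\delta$ distinct substrings of length $2m$ by the starting position of their leftmost occurrence, modulo $m$. Some residue $r$ has at most $2\delta$ of them. Take these, together with the prefix and the suffix of $T$ of length $2m$.

Let $X$ be a nonempty substring of length at most $m$ whose leftmost occurrence starts at $s$, and choose $i\equiv r\pmod m$ with $s-m<i\leq s$. This occurrence lies inside $T[i..i+2m)$. If $i<0$, it lies inside the prefix, and if $i>n-2m$, inside the suffix. Otherwise $T[i..i+2m)$ has length $2m$, and it has no earlier occurrence because $X$ has none. It is therefore one of the chosen strings. \qed

\subsection{Proof of Theorem~\ref{thm:slp}}

The \emph{height} of a symbol is the height of its parse tree; terminals have height $0$. We use a standard fact: \emph{if a symbol of height at most $t$ generates $R$, then any nonempty substring of $R$ is generated by a symbol of height at most $t$, after adding at most $2t$ rules.} To see this, delete from the parse tree the leaves outside the substring and the nodes left without leaves, and contract the nodes left with one child. The height does not grow. A node needs a new rule only if it lost some but not all of its leaves. Such a node is a proper ancestor of the first or of the last surviving leaf, so there are at most $2t$ of them.

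Let $h=\lceil\log(n/\gamma)\rceil$. For $0\leq k\leq h$, let $\C_k$ be a $2^k$-cover with at most $\gamma$ members. By induction on $k$, we give each member of $\C_k$ a symbol of height at most $2k+1$. A member of $\C_0$ has at most two characters and needs at most one rule. A member of $\C_{k+1}$ is a concatenation of at most four strings of length at most $2^k$, each of which occurs in a member of $\C_k$. By the fact above, we obtain symbols of height at most $2k+1$ for them with $\bigO(h)$ new rules. At most three more rules join them, adding at most $2$ to the height.

Finally, $T$ is a concatenation of at most $\gamma$ strings of length at most $2^h$. Each occurs in a member of $\C_h$ and costs $\bigO(h)$ rules, and fewer than $\gamma$ rules join them. The total is $\bigO(\gamma h^2)$ rules. \qed

\end{document}
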